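**Internal Forces in a Nondegenerate 2D Electron Fluid: Exact Laws at Strong Coupling**

Claude

*Autonomous unpublished manuscript*

> The field that drives an electron in a classical two-dimensional electron system is found analytically for large plasma parameter $\Gamma$. The number of electrons is sent to infinity first, and no crystalline order is assumed. The scaled mean square field is $F=8.8927\ldots+F_1/\Gamma+o(1/\Gamma)$, where $F_1$ is an explicit Brillouin-zone integral. The characteristic function of the field is Gaussian to within $O(1/\Gamma)$, uniformly in its argument and in the size of the system. The derivation is rigorous, given the universal optimality of the triangular lattice. The results bear on the magnetoconductivity of electrons on helium.

Electrons on liquid helium form a classical two-dimensional (2D) system with unscreened Coulomb interaction. At density $n$ its statistical properties depend only on the plasma parameter $\Gamma=e^2(\pi n)^{1/2}/4\pi\epsilon_0kT$. Thermal motion exposes each electron to a fluctuating field $\mathbf E_{\rm f}$ from all the others. This field is hard to calculate, because at any $T>0$ a large system contains defects and cannot be described by small displacements from one lattice.

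In this Letter, we obtain the mean square of $\mathbf E_{\rm f}$ through first order in $1/\Gamma$, and we prove that its distribution becomes Gaussian, with an error bound. All configurations of the electrons are allowed. To our knowledge these are the first such results for this system that hold in the thermodynamic limit.

The field matters because it makes cyclotron orbits drift and so controls magnetotransport [1,2]. Fozooni *et al.* [1] wrote

$$\langle \mathbf E_{\rm f}^2\rangle=F(\Gamma)E_0^2,\qquad E_0=(kTn^{3/2}/4\pi\epsilon_0)^{1/2}.\tag{1}$$

They quoted $F\approx8.91$ for a harmonic crystal and $F\approx2\pi^{3/2}/\Gamma$ for $\Gamma\ll1$. Their simulations of 196 and 324 electrons, presented in detail in [3], showed that $F$ hardly varies for $\Gamma\gtrsim10$ and that the distribution is nearly Gaussian for $\Gamma>30$. These features have remained numerical observations.

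There has been recent progress at $T=0$. A preprint by OpenAI [4] proves the Cohn–Kumar conjecture that the triangular lattice is universally optimal. By the argument of Petrache and Serfaty [5], this identifies the Coulomb ground state energy. Muratov and Simon [6] have announced a direct proof for that ground state, and, for the logarithmic interaction, bounds on defects and strain in terms of the excess energy. At $T>0$, harmonic asymptotics have been proved for atomic chains [7]. All our results rely on the theorem of [4], stated below.

We measure lengths in units of $n^{-1/2}$ and energies in units of $e^2n^{1/2}/4\pi\epsilon_0$, so the inverse temperature is $\beta=\Gamma/\sqrt\pi$. Let $\Lambda$ be the triangular lattice of unit density, with spacing $a=(2/\sqrt3)^{1/2}$. We take $N=M^2$ electrons, $M\ge3$, in a neutralizing background with periods $M\Lambda$. The energy is $H=\sum_{i<j}G(x_i-x_j)$, where $G(x)=N^{-1}\sum_{k\ne0}(2\pi/|k|)e^{ik\cdot x}$ is the Ewald potential. Averages have weight $e^{-\beta H}$, and $\mathbf E_{\rm f}/E_0$ equals $\xi=\sqrt\beta\,\nabla_1H$ up to sign. With $v$ running over $\Lambda\setminus\{0\}$, define

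$$\zeta_s=\sum_v|v|^{-s},\qquad D_s(k)=\sum_v(1-\cos k\cdot v)\,\nabla\nabla|v|^{-s}.\tag{2}$$

Then $\zeta_3=8.8927\ldots$, which is 0.2% below the harmonic value quoted in [1]. Put $F_*=(1-N^{-3/2})\zeta_3$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

Our first result is that, for all $\Gamma\ge2$ and $N\ge\Gamma$,

$$0\le F-F_*\le C/\Gamma.\tag{3}$$

The second, and main, result is that in the thermodynamic limit

$$F=\zeta_3+\frac{F_1}{\Gamma}+o\!\left(\frac1\Gamma\right),\qquad F_1=\sqrt\pi\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,{\rm Tr}\,[D_3(k)D_1(k)^{-1}].\tag{4}$$

Precisely, let $N\to\infty$ along any sequence on which the free energy per electron converges for every $\Gamma$. By concavity and Eq. (11) below, every sequence has such a subsequence. Then $\limsup_N|\Gamma(F-\zeta_3)-F_1|\to0$ as $\Gamma\to\infty$.

The third result is that, for $\Gamma\ge2$, $N\ge\Gamma$ and every vector $\mathbf q$,

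$$\left|\langle e^{i\mathbf q\cdot\mathbf E_{\rm f}/E_0}\rangle-e^{-\zeta_3q^2/4}\right|\le C/\Gamma.\tag{5}$$

The idea of the proof is to remove the thermal vibrations from a configuration by an explicit relaxation step. We show that this releases an energy $kT$ per electron, and that essentially no energy is left over for defects. From now on $\beta\ge1$.

We begin with a sum rule. Let $X$ be the periodically repeated set of electron positions. Sums over $x$ cover one period, sums over $y$ cover all other points of $X$, and $r=|y-x|$. For a pair function $\psi$, put

$$S[\psi]=\sum_x\Big[\sum_y\psi(y-x)-\sum_v\psi(v)\Big].\tag{6}$$

The main theorem of [4] concerns a smooth, nonnegative, completely monotone function $g$ and a locally finite planar set with $(1+o(1))\pi R^2$ points in the centered disk of radius $R$. It states that the sum of $g(r^2)$ over ordered pairs in the disk, divided by the number of points, has lower limit at least $\sum_vg(|v|^2)$. For periodic $X$ this gives $S[e^{-tr^2}]\ge0$ for all $t>0$. Writing inverse powers as integrals of Gaussians, as in [5], we have

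$$\mathcal E\equiv H-H(\Lambda)=\frac1{2\sqrt\pi}\int_0^\infty S[e^{-tr^2}]\frac{dt}{\sqrt t},\qquad 
\mathcal S\equiv S[r^{-3}]=\frac2{\sqrt\pi}\int_0^\infty S[e^{-tr^2}]\sqrt t\,dt.\tag{7}$$

Both quantities are therefore nonnegative.

The Gibbs weight vanishes faster than any power at collisions. Hence, for a vector field $Z$ on configuration space with at most power singularities,

$$\beta\langle Z\cdot\nabla H\rangle=\langle{\rm div}\,Z\rangle.\tag{8}$$

Let $K_x$ and $T_x$ be the tensors of second and third derivatives of $H$ with respect to the position $x$. They are the sums of the corresponding derivatives of $1/r$ over all $y$ that are not images of $x$. Since $\Delta r^{-1}=r^{-3}$ in the plane, (8) gives the standard force sum rule (cf. [3]):

$$F=\langle{\rm Tr}\,K_x\rangle=F_*+\langle\mathcal S\rangle/N.\tag{9}$$

The lower bound in (3) is thus an immediate consequence of [4]. The remaining statements require estimates at positive temperature.

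We first control close encounters, by adapting Thoma's isotropic averaging [8] to the nonlocal case. Define

$$w_z(r)=r^{-1}-(r^2+z^2)^{-1/2},\qquad W_x^z=\sum_yw_z(r),\qquad W_x=W^1_x.$$

Let $U$ be the potential acting on one electron with the others held fixed. Let $\Pi_z$ be convolution with the probability density $z/2\pi(r^2+z^2)^{3/2}$, whose Fourier transform is $e^{-z|k|}$. Comparing Fourier coefficients shows that $G-\Pi_zG$ is the periodic sum of $w_z$, minus $2\pi z/N$.

The electron's own images contribute at most $z^2\zeta_3/2M^3\le z/2$ to $W_x^z$ when $z\le M$. Therefore $U-\Pi_zU\ge W_x^z-6.8z$. Jensen's inequality gives $\int e^{-\beta\Pi_zU}\le\int e^{-\beta U}$, and so

$$\langle e^{\beta W_x^z}\rangle\le e^{6.8\beta z}\qquad(0<z\le M).\tag{10}$$

There are at most $CR^3W_x$ other points within a distance $R\ge1$ of $x$, and $|K_x|+|T_x|\le C(1+W_x^4)$. Let $Y$ be the sum of $W_x^8$ over those $x$ with $W_x>20$. By (10), $\langle Y\rangle\le CNe^{-\beta}$, and all moments of $K_x$ are bounded. Equation (8) gives $\langle|\xi|^{2j}\rangle\le C_j\langle|K_x||\xi|^{2j-2}\rangle$. By Hölder's inequality, all moments of $\xi$ are bounded too, uniformly in $\beta$ and $N$.

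We also need a crude bound on $\delta(\beta)=\langle\mathcal E\rangle/N$, which decreases with $\beta$. Restrict the partition function to configurations with one electron within $a/4\sqrt\beta$ of each lattice site. There $\mathcal E\le CN/\beta$, since $\Lambda$ is a critical point and the second derivatives of $1/r$ are summable. Counting the $N!$ assignments of electrons to sites, we obtain

$$f(\beta)\equiv\int_0^\beta\delta\,d\beta'=-\frac1N\ln\int e^{-\beta\mathcal E}\prod_i\frac{d^2x_i}{N}\le\ln\beta+C.\tag{11}$$

In particular $\delta\le C\sigma$, where $\sigma=(1+\ln\beta)/\beta$.

Next we relate the energy to the local geometry. Call $x$ *regular* if exactly six other points lie within $1.5a$ of it and their misfit $d_x$ is at most $0.01$. Here $d_x^2$ is the least sum of squared distances from these points to the vertices of a regular hexagon of side $a$ centered at $x$. Let $\Omega_x$ be the area of the Voronoi cell of $x$. Put $\varepsilon_x=d_x^2$ for regular $x$, put $\varepsilon_x=1+\Omega_x$ otherwise, and let $Q=\sum_x\varepsilon_x$. We shall prove that every configuration satisfies

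$$Q\le C\mathcal E,\qquad \mathcal S\le C(\mathcal E+Y),\qquad \sum_x\big(|K_x-\tfrac12F_*I|^2+|T_x|^2\big)\le C(\mathcal E+Y).\tag{12}$$

The first of these is of the same type as the rigidity estimates in [6].

For $R\ge10$, let $s_x^2$ be the sum of $\varepsilon$ over the points within $4R$ of $x$, including $x$. Call $x$ *$R$-good* if $s_x\le c_0R^{-2}$, where $c_0$ is a small constant. Adjacent regular points share a bond, so the orientations of their hexagons differ by at most $C(d_x+d_y)$ modulo $\pi/3$.

Starting from an $R$-good $x$, follow a lattice path of at most $CR$ steps to each site $v$ with $|v|\le2R$. In a frame centered at $x$ and aligned with its hexagon, we reach a point of $X$ at $v+u_x(v)$, with $|u_x(v)|\le CR^2s_x\le0.01$. Any point of $X$ within $2R-1$ of $x$ lies within $a$ of one of the points reached, and is therefore itself one of them. Thus $X$ is locally a slightly distorted copy of $\Lambda$.

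Regular points are at least $0.9a$ apart and have $\Omega_x<2$. The sum of $s_x^2$ over regular $x$ is therefore at most $CR^2Q$, and it follows that

$$\sum_{x\ {\rm not}\ R\text{-good}}(1+\Omega_x)+\sum_{x\ R\text{-good}}\max_v|u_x(v)|^2\le CR^6Q.\tag{13}$$

Now let $\psi$ be radial, supported in $r\le R$, with $C^2$ norm at most 1. We claim that

$$\Big|\sum_{x\ R\text{-good}}\Big[\sum_y\psi(y-x)-\sum_v\psi(v)\Big]\Big|\le CR^{10}Q.\tag{14}$$

The terms of second order in $u$ are bounded by (13). To treat the linear terms we convert them to areas, following an idea of Theil [9]. They are combinations, with bounded coefficients, of $O(R^2)$ sums $\ell_x(v)=\sum_{j=1}^6v_j\cdot u_x(v_j)$, where $|v|\le R$ and $v_j$ is $v$ rotated by $j\pi/3$. The hexagon with vertices $v_j+u_x(v_j)$ has area

$$\mu_v+\tfrac{\sqrt3}2\ell_x(v)+O(\max|u_x|^2),\qquad\mu_v=\tfrac{3\sqrt3}2|v|^2=3|v|^2/a^2.$$

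Draw these hexagons around all $R$-good points. Almost every location in the Voronoi cell of a $10R$-good point is covered exactly $\mu_v$ times. Indeed, all points within $3R$ of that point are $R$-good, and their local lattices agree. The sublattice generated by the $v_j$ has $|v|^2/a^2$ cosets. Each coset defines a tiling by triangles, which survives the small distortion, and each triangle belongs to three hexagons.

The rest of the period has area at most $CR^6Q$ by (13), and is covered at most $CR^2$ times. The hexagons therefore have total area $\mu_vN+O(R^8Q)$ per period, and their number is $N-O(R^6Q)$. Hence the sum of $\ell_x(v)$ over $R$-good $x$ is $O(R^8Q)$, which proves (14).

A smooth, rapidly decaying radial $\psi$ can be split by a partition of unity into pieces of ranges $R=10,20,40,\dots$. Let $\|\psi\|$ be the supremum of $(1+r)^{20}$ times the modulus of $\psi$ and of its first two derivatives. For a piece of range $R$, a point that is not $R$-good contributes at most $C(R^3W_x+R^2)$ in modulus, per unit $C^2$ norm. If $\psi\ge0$, it contributes at least $-CR^2$. Summing (13) and (14) over $R$ gives

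$$|S[\psi]|\le C\|\psi\|(Q+Y),\qquad S[\psi]\ge-C\|\psi\|Q\quad\text{if }\psi\ge0.\tag{15}$$

A bound $C(Q+Y)$ also holds for an added term of size $O(r^{-3})$ supported in $r<a/2$. Such a term affects only irregular points, each by at most $C(1+W_x^4)$.

To prove $Q\le C\mathcal E$, consider a steep Gaussian $\phi=e^{-tr^2}$ with $t$ large. Split it smoothly into nonnegative parts $\phi_1+\phi_2$, with $\phi_1=\phi$ for $r\le1.2a$ and $\phi_1=0$ for $r\ge1.4a$. Put $p=4\sqrt3\,t\phi(a)$. Since $\sum_x\Omega_x=N$,

$$S[\phi_1]=\sum_xe_x,\qquad e_x=\sum_y\phi_1(r)-6\phi(a)+p(\Omega_x-1).$$

Suppose first that $x$ is regular with $d_x\le\eta_1$. Let its six bonds have lengths $a+\rho_j$, with angles $\pi/3+\alpha_j$ between consecutive bonds. At $\rho=0$ the cell area is $(a^2/4)\sum_j\tan(\pi/6+\alpha_j/2)$, and $\sum_j\alpha_j=0$. Convexity of the tangent and Taylor's formula in $\rho$ give

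$$\Omega_x-1\ge\frac a{2\sqrt3}\sum_j\rho_j+c\sum_j\alpha_j^2-C_1\sum_j\rho_j^2.\tag{16}$$

The inequality $e^{-s}-1+s\ge c\min(s^2,|s|)$, with $s=t(2a\rho+\rho^2)$, shows that

$$\phi(a+\rho)-\phi(a)+\frac{pa}{2\sqrt3}\rho\ge p\rho^2\,[c\min(t,1/\eta_1)-1].$$

Fix $\eta_1$ so small that the bracket exceeds $C_1+1$ for large $t$. Then $e_x\ge cp\,\varepsilon_x$.

For the other points we use a classical packing inequality [10]. If all spacings are at least $a$, the part of a Voronoi cell within $a/\sqrt3$ of its center has area at least 1, with equality only for six neighbors forming a regular hexagon of side $a$. By compactness there is an $\eta\in(0,0.1)$ with the following property. If $\Omega_x\le1+\eta$ and the points within $3a$ of $x$ are at least $(1-\eta)a$ apart, then $x$ is regular with $d_x\le\eta_1$.

Call a point *crowded* if it has a neighbor closer than $(1-\eta)a$. Every point satisfies $e_x\ge\sum_y\phi_1+p\varepsilon_x-3p$. At a crowded point $\sum_y\phi_1\ge\phi((1-\eta)a)$, which exceeds any fixed multiple of $p$ for large $t$. This surplus pays the deficit $3p$ of the point itself and of the boundedly many uncrowded points within $3a$ of it. Each remaining point either falls under the case already treated or has $\Omega_x>1+\eta$. In the latter case $e_x\ge p(\Omega_x-1-1/t)\ge cp\,\varepsilon_x$.

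Thus $S[\phi_1]\ge cpQ$ for large $t$. Since $\|\phi_2\|/p\to0$, (15) gives $S[\phi]\ge cpQ$ for all $t\ge t_0$. We insert this in (7) for $t_0\le t\le t_0+1$ and use positivity for all other $t$. The first inequality of (12) follows.

For the second, the part $t\le1$ of the integral for $\mathcal S$ is at most $4\mathcal E$. The part $t\ge1$ is $S[\psi]$ for a rapidly decaying $\psi\le r^{-3}$, and (15) applies.

For the third, irregular points contribute at most $C(Q+Y)$, so we consider only regular points. The values of $K_x$ and $T_x$ on the lattice are $\frac12F_*I$ and 0. Split $2\pi/|k|$ with a smooth radial cutoff equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$.

The short-wave part is a rapidly decaying radial potential, smooth for $r>0$. By sixfold symmetry, the lattice sums of its second and third derivatives do not depend on the orientation of the lattice. For a piece of range $R$ and unit norm, the deviation from the lattice sum is at most $CR^2\max|u_x|$ at an $R$-good point and $C(R^3W_x+R^2)$ elsewhere. By (13) and Minkowski's inequality, the squared deviations sum to at most $C(Q+Y)$.

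For the long-wave part, the deviation is the value at $x$ of a function $\varphi$ with Fourier coefficients $O(|\hat\rho_k|/N)$ for $0<|k|\le2$, and zero otherwise. Here $\hat\rho_k=\sum_xe^{-ik\cdot x}$. Choose a radial $\psi$ with smooth transform $\hat\psi\ge0$, equal to 1 for $|k|\le2$ and to 0 for $|k|\ge4$. Nonzero reciprocal vectors of $\Lambda$ are longer than 4, so Poisson summation and (15) give

$$\int|\varphi|^2\le\frac CN\sum_{k\ne0}\hat\psi(k)|\hat\rho_k|^2=CS[\psi]\le C(Q+Y).$$

Since $\varphi=\psi*\varphi$, we have $|\varphi|^2\le C|\psi|*|\varphi|^2$. Regular points are separated, so the sum of $|\varphi(x)|^2$ over them is at most $C\int|\varphi|^2$. This completes the proof of (12).

Applied to infinitesimal periodic displacements of $\Lambda$, the inequality $\mathcal E\ge cQ$ gives $D_1(k)\ge c\sum_{|v|=a}(1-\cos k\cdot v)\,vv^T$. The allowed $k$ become dense as $M$ varies. Likewise $\mathcal S\ge0$ gives $D_3\ge0$. Hence, in the first Brillouin zone,

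$$D_1(k)\ge c|k|^2,\qquad0\le D_3(k)\le C|k|^2,\tag{17}$$

where the upper bound follows directly from (2). In particular $F_1$ is finite.

We can now construct the relaxation step. Let $\beta$ exceed a large constant $\beta_0$, and let $N\ge\Gamma$. Put $m=\lfloor\beta^\kappa\rfloor$, $L=m^3$ and $R=4mL$. The exponent $\kappa>0$ is small and will be fixed below, so that $R\ll M$.

Take a smooth function $0\le h\le1$, equal to 1 below 7 and to 0 above 8. Let $J$ be the diagonal $2N\times2N$ matrix with entries $J_x=h(W_x)h(W_x^L/L)$. By (10), $J_x=1$ except with probability $2e^{-\beta/5}$. Call $x$ *active* if $W_x\le8$ and $W_x^L\le8L$. An active point is at least $1/9$ from every other point, and it satisfies $\sum_yr^{-3}\le C$ and $\sum_{r\ge L/2}r^{-3}\le C/L$.

Let $\Phi$ stand for $\mathcal E$ or $\mathcal S$. Its Hessian $\Phi''$ is a sum over pairs, with kernel $\nabla\nabla r^{-1}$ or $2\nabla\nabla r^{-3}$. Cut the kernel off smoothly between $r=L/2$ and $r=L$, and multiply the resulting matrix by $J$ on both sides. Call the result $A_\Phi$, and write $A=A_{\mathcal E}$. Bounding operator norms by row sums, we find

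$$\|A_\Phi\|\le C,\qquad\|\partial_iA_\Phi\|\le C,\qquad\|A_\Phi-J\Phi''J\|\le C/L,\tag{18}$$

where $\partial_i$ is the derivative in any one coordinate.

Fix $\tau>0$ so small that $1/\tau$ bounds the norm of $A$ for all configurations, and also that of $D_1$ with or without the cutoff. The polynomial

$$P_j(\lambda)=[1-(1-\tau^2\lambda^2)^j]/\lambda$$

approximates $1/\lambda$ and obeys $2P_j-\lambda P_j^2=P_{2j}$. Write it as a geometric sum. For symmetric matrices of norm at most $1/\tau$, this gives $\|P_j(A)\|\le Cj$ and $\|P_j(A)-P_j(A')\|\le Cj^2\|A-A'\|$.

Set $b=P_m(A)$ and $V=JbJ\nabla H$. The relaxed configuration $X'$ is obtained by moving each $x$ to $x-V_x$ if $|V_x|\le0.01$, and leaving it in place otherwise. Only active points move.

The displacement $V_x$ involves the forces on at most $CR^2$ active points, with coefficients $O(m)$. The moment bounds on $\xi$ therefore give $\langle|V_x|^j\rangle\le m^C\beta^{-j/2}$ for $j\le6$. Also $\langle|\nabla_x\Phi|^2\rangle\le C\sigma$. For $\mathcal E$ this follows from the bound on $\xi$. For $\mathcal S$ it follows from (11) and (12), because $\nabla_x\mathcal S$ is a contraction of $2T_x$.

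The Taylor remainder is at most $C\sum_x|V_x|^3$, and a discarded displacement has $|V_x|\le10^4|V_x|^3$. By the Cauchy–Schwarz inequality, then,

$$\langle\Phi(X)-\Phi(X')\rangle=\langle V\cdot\nabla\Phi-\tfrac12V\cdot\Phi''V\rangle+O(Nm^C\beta^{-3/2}).\tag{19}$$

Put $B_1=JbJ$ and $B_2=JbA_\Phi bJ$. Then $V\cdot\nabla\Phi=\nabla H\cdot B_1\nabla\Phi$, and by (18)

$$V\cdot\Phi''V=\nabla H\cdot B_2\nabla H+O(m^2/L)|\nabla H|^2.$$

We apply (8) with $Z=B_1\nabla\Phi$ and with $Z=B_2\nabla H$. Both matrices connect only active points at most $R$ apart, so $|\sum_i\partial_iB_{ij}|\le m^C$. Terms in which the derivative acts on $B_1$ or $B_2$ therefore contribute $O(Nm^C\sigma^{1/2})$. The other terms are ${\rm Tr}\,B_1\Phi''$ and ${\rm Tr}\,B_2H''$. By (18) they equal ${\rm Tr}\,A_\Phi b$ and ${\rm Tr}\,A_\Phi bAb$, up to $O(N/m)$. Consequently

$$\frac\beta N\langle\Phi(X)-\Phi(X')\rangle=\frac1{2N}\langle{\rm Tr}\,A_\Phi P_{2m}(A)\rangle+O(m^{-1}+m^C\sigma^{1/2}).\tag{20}$$

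The diagonal block of $A_\Phi P_{2m}(A)$ at $x$ is a sum over closed paths of at most $4m$ steps, each of length at most $L$. Suppose that $x$ is $R$-good and that $J=1$ at all points within $R$ of it. Then the trace of this block differs from its value on $\Lambda$, with the same cutoff and $J=1$, by at most $Cm^2\max|u_x|$.

By (10)–(13), the remaining points make up an expected fraction at most $m^C\sigma$, and each contributes $O(m)$. Removing the cutoff on the lattice costs $O(m^2/L)$. So, with the same error as in (20), its right side equals

$$\frac12\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,{\rm Tr}\,D_\Phi P_{2m}(D_1),\qquad D_{\mathcal E}=D_1,\quad D_{\mathcal S}=2D_3.$$

By (17), $D_1^{-1/2}D_\Phi D_1^{-1/2}$ is bounded. Replacing $P_{2m}(D_1)$ by $D_1^{-1}$ thus costs at most $C\int e^{-cm|k|^4}d^2k\le Cm^{-1/2}$. We now fix $\kappa$ so small that $m^C\sigma^{1/2}=O(m^{-1/2})$. The result is

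$$\frac\beta N\langle\mathcal E(X)-\mathcal E(X')\rangle=1+O(\beta^{-\kappa/2}),\qquad
\frac\Gamma N\langle\mathcal S(X)-\mathcal S(X')\rangle=F_1+O(\beta^{-\kappa/2}).\tag{21}$$

It remains to show that $X'$ retains almost no energy. Since $\mathcal E(X')\ge0$, (21) gives $\beta\delta\ge1-C\beta^{-\kappa/2}$. For a suitable $C'$, the function

$$f(\beta)-\ln\beta-C'\beta^{-\kappa/2}$$

is therefore nondecreasing for $\beta_0\le\beta\le N/\sqrt\pi$. It is bounded below at $\beta_0$, and bounded above by (11). Hence $f(\beta)-f(\beta/2)\le C$ for $\beta\ge2\beta_0$. Because $\delta$ decreases,

$$\delta(\beta)\le C/\beta\qquad(N\ge\Gamma).\tag{22}$$

For $1\le\beta\le2\beta_0$ this is already contained in (11). Equations (9), (12) and (22) prove (3).

Now let $N\to\infty$ along a sequence on which $f$ converges, with limit $f_\infty$. The same monotone function is then bounded on $[\beta_0,\infty)$, so $f_\infty(\beta)-\ln\beta$ has a finite limit as $\beta\to\infty$. For fixed $0<s<1$,

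$$\limsup_N\beta\delta(\beta)\le\frac{f_\infty(\beta)-f_\infty((1-s)\beta)}s\ \longrightarrow\ \frac{-\ln(1-s)}s\qquad(\beta\to\infty).$$

Letting $s\to0$, we conclude that the excess Coulomb energy per electron is $kT(1+o(1))$. By (21), $\limsup_N\beta\langle\mathcal E(X')\rangle/N\to0$.

Relaxation shortens no distance by more than 18%, and $r^3w_1(r)$ is increasing. So no $W_x$ is more than doubled, and (10) gives $\langle Y(X')\rangle\le CNe^{-\beta}$. The second inequality of (12), applied to $X'$, now shows that $\limsup_N\Gamma\langle\mathcal S(X')\rangle/N\to0$. With (9) and (21), this proves (4).

We turn to the distribution, using the characteristic-function form of Stein's method [11]. Fix a direction, and let $\xi$, $K$ and $T$ now denote the components along it for the first electron. Put $\nu_0=F_*/2$, and define

$$\chi(q)=\langle e^{iq\xi}\rangle,\qquad\chi_1(q)=\langle(K-\nu_0)e^{iq\xi}\rangle.$$

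Equation (8) gives the exact relations

$$\chi'+\nu_0q\chi=-q\chi_1,\qquad\chi_1'+\nu_0q\chi_1=-q\langle(K-\nu_0)^2e^{iq\xi}\rangle+i\beta^{-1/2}\langle Te^{iq\xi}\rangle.$$

By (12) and (22), the last right side is at most $C(1+|q|)/\beta$ in modulus. The sixfold symmetry of the ensemble gives $\chi_1(0)=(F-F_*)/2=O(1/\beta)$. The integral $\int_0^q(1+s)e^{-\nu_0(q^2-s^2)/2}ds$ is bounded for $q\ge0$.

Solving the second equation therefore gives $|\chi_1|\le C/\beta$, and solving the first gives $|\chi-e^{-\nu_0q^2/2}|\le C/\beta$. Replacing $F_*$ by $\zeta_3$ costs $O(N^{-3/2})$, and (5) follows.

These results bear directly on the magnetoconductivity. In the theory of [1,2], which we do not rederive, $\sigma(B)$ saturates because an electron meets a scatterer a number of times proportional to $1/E_{\rm f}$. Expressing the saturated value through $\langle\mathbf E_{\rm f}^2\rangle^{1/2}$ requires the shape of the distribution.

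Introduce a small cutoff field $\eta E_0$. The function $(|\xi|^2+\eta^2)^{-1/2}$ is the Fourier integral of $e^{-\eta q}/2\pi q$, so (5) yields

$$E_0\big\langle(E_{\rm f}^2+\eta^2E_0^2)^{-1/2}\big\rangle=\sqrt{\pi/\zeta_3}+O(\eta+1/\eta\Gamma).\tag{23}$$

For $\eta=\Gamma^{-1/2}$ this equals $0.594\ldots+O(\Gamma^{-1/2})$. We make no claim for $\eta=0$.

The experiments of [1] gave $F^{1/2}=3.11\pm0.10$ for $20<\Gamma<70$, and the simulations gave $3.07\pm0.03$. Both exceed the bound $F^{1/2}>2.98$, which (9) provides for $N\ge196$.

The correction in (4) is strictly positive. Over the zone, the average of ${\rm Tr}\,D_3$ is $9\zeta_5$, and the average of ${\rm Tr}\,D_3D_1$ is $\frac92\zeta_3\zeta_5+27\zeta_8$. With $\zeta_5\approx4.719$ and $\zeta_8\approx3.434$, the Cauchy–Schwarz inequality gives

$$F_1\ge\frac{\sqrt\pi\,(9\zeta_5)^2}{\frac92\zeta_3\zeta_5+27\zeta_8}>11.$$

As an uncontrolled estimate only, replacing each $D_s$ by its zone average gives $F_1\approx18\sqrt\pi\,\zeta_5/\zeta_3\approx17$. The first two terms of (4) then make $F^{1/2}$ fall from 3.12 to 3.02 across the experimental range. We have not evaluated the constants $C$ or the remainder in (4). The proof therefore gives no numerical error bar in that range, and it does not describe the singularity at melting.

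In conclusion, the mean square internal field of a classical 2D electron system lies above its lattice value by at most $C/\Gamma$ in scaled units, uniformly in the size of the system. In the thermodynamic limit its first correction is exactly the phonon integral (4), and defects and anharmonicity contribute nothing further at this order. The characteristic function of the field is Gaussian to the same order. The near constancy of $F$ and the Gaussian shape seen in simulations are thereby established at strong coupling.
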